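# Multi-bubble solutions, resonance and the sharp Harnack inequality for the $n$-Liouville equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $-\Delta_nu=\rho Ve^u$ in dimension $n\ge3$, we locate the blow-up points and find the first term of the mass defect, which is nonlocal. We construct multi-bubble solutions and compute their Leray–Schauder index. In every domain with nontrivial homology we obtain solutions with any prescribed number of bubbles. We deduce compactness, degree and existence results for the mean field equation at its resonant parameters. Finally, we prove the sharp inequality $\sup u+(n-1)\inf u\le C$ without any mass or boundary assumption.

## 1. Introduction

Let $n\ge3$, let $\Omega\subset\mathbb R^n$ be a smooth bounded connected domain, and let $0<V\in C^2(\overline\Omega)$. We study

$$-\Delta_nu=\rho Ve^u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad \lambda:=\rho\int_\Omega Ve^u. \tag{1.1}$$

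Prescribing $\rho>0$ gives the Gelfand problem, and prescribing $\lambda>0$ gives the mean field equation. Put

$$q=\frac n{n-1},\quad \beta=nq=n+q,\quad \sigma=|S^{n-1}|,\quad c_n=\sigma\beta^{n-1},\quad F=n\beta^{n-1},\quad U(y)=\log\frac F{(1+|y|^q)^n}.$$

### Previous results

Esposito and Morlando [EM] proved that blow-up with bounded mass occurs only as $\lambda\to mc_n$, $m\in\mathbb N$. They deduced compactness, and existence under a topological hypothesis, away from these *resonant* values. They pointed out that refined asymptotics and perturbative constructions were missing, and left the resonant case aside.

Esposito [E] then classified the entire solutions of finite mass. Chen, Lu and Wang [CLW] computed the concentration level of the minimization problem at $\lambda=c_n$. Esposito and Lucia proved local quantization [EL1] and showed that blow-up solutions differ from a bubble by $O(1)$ [EL2]. In [EL2] they also proved the sharp $\sup+\inf$ inequality under bounds on the mass and the boundary oscillation, and posed the removal of these bounds as an open problem.

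Ahmedou, Tang and Wang [ATW] computed the degree of the mean field equation:
$$\mathbf d(\lambda)=\binom{m-\chi(\Omega)}m\qquad\text{for } mc_n<\lambda<(m+1)c_n.$$
See also [AHWZ] for singular weights. The method of [ATW] is global. It does not locate blow-up solutions, and it leaves the resonant values open.

For $n=2$ the finer theory is classical: location of blow-up points [NS, MW], sharp estimates and local degrees [CL1, CL2, CCL], constructions [BP, EGP, DKM], resonance [ABL], and the sharp Harnack inequality [BLS]. These results depend on the linearity of $\Delta$. We prove their counterparts for all $n\ge3$.

### New results

Let $\Omega^{(m)}$ be the set of $m$-tuples $\xi$ of distinct points of $\Omega$. Let $G_\xi$ be the function that is $n$-harmonic off the $\xi_i$, vanishes on $\partial\Omega$, and satisfies
$$G_\xi(x)=-\beta\log|x-\xi_i|+h_i(\xi)+o(1)\qquad(x\to\xi_i)$$
for some constants $h_i(\xi)$. Define

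$$\Phi_m(\xi)=\sum_{i=1}^m\Big(\frac{h_i(\xi)}q+\log V(\xi_i)\Big),$$

$$D(\xi)=\lim_{s\to0}\Big[\int_{\Omega\setminus\bigcup_i B_s(\xi_i)}Ve^{G_\xi}-\frac\sigma q\,s^{-q}\sum_{i=1}^mV(\xi_i)e^{h_i(\xi)}\Big].$$

Section 3 shows that these are well defined, that $\Phi_m\in C^{1,1}_{loc}$, and that $D$ is continuous. Let $\mathcal C_m$ be the critical set of $\Phi_m$.

**Theorem A (sharp asymptotics).** *Let $(u_k,\rho_k)$ solve (1.1), with $\lambda_k$ bounded and $\max u_k\to\infty$. Along a subsequence there are $m\ge1$ and $\xi\in\mathcal C_m$ such that*
$$\rho_kVe^{u_k}\rightharpoonup c_n\sum_i\delta_{\xi_i},\qquad u_k\to G_\xi\ \text{ in }C^1_{loc}(\overline\Omega\setminus\{\xi_1,\dots,\xi_m\}),$$
*and*
$$\lambda_k-mc_n=\big(D(\xi)+o(1)\big)\rho_k. \tag{1.2}$$

In the plane the leading term is in general local: it involves $\Delta\log V$ and has order $\rho\log(1/\rho)$. For $n\ge3$ there is no such term. For the unit ball with $V=1$ we get $D(0)=-\sigma/q$. This agrees with the explicit radial solutions, for which $\lambda=c_ns^{n-1}$ and $\rho=Fs^{n-1}(1-s)$, $0<s<1$.

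For the converse, let $\omega_1,\dots,\omega_m\subset\Omega$ be disjoint open sets. Let $\mathcal O\Subset\prod_i\omega_i$ be open, with $\nabla\Phi_m\ne0$ on $\partial\mathcal O$. For a small fixed $\vartheta>0$, let $\mathcal S_\rho(\mathcal O)$ be the set of solutions for which $\rho Ve^u$ is at distance less than $\vartheta$, in the dual Lipschitz norm, from
$$\Big\{c_n\sum_i\delta_{\xi_i}:\ \xi\in\mathcal O\cap\mathcal C_m\Big\}.$$
By Theorem A, a distance at most $\vartheta$ is in fact $o(1)$ as $\rho\to0$. So for small $\rho$ the set $\mathcal S_\rho(\mathcal O)$ is compact and isolated from the other solutions. Its *index* is the fixed point index of $u\mapsto(-\Delta_n)^{-1}(\rho Ve^u)$ in $C(\overline\Omega)$.

**Theorem B (construction).** *For all small $\rho>0$,*
$$\operatorname{index}\mathcal S_\rho(\mathcal O)=(-1)^m\deg(-\nabla\Phi_m,\mathcal O,0).$$
*If this degree is nonzero, (1.1) therefore has $m$-bubble solutions concentrating in $\mathcal O$ for all small $\rho$. If also $D$ has one strict sign on $\mathcal O\cap\mathcal C_m$, such solutions exist for every $\lambda$ near $mc_n$ for which $\lambda-mc_n$ has that sign.*

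**Theorem C (any number of bubbles).** *Suppose that $m=1$, or that $m\ge2$ and $\widetilde H_*(\Omega;\mathbb Z)\ne0$. Then (1.1) has solutions $u_\rho$ for all small $\rho$, with $\lambda\to mc_n$ as $\rho\to0$.*

**Theorem D (resonance).**

1. *If $D\ne0$ on $\mathcal C_m$, the solutions with $\lambda=mc_n$ form a compact set. If moreover the points of $\mathcal C_m$ are isolated, then*
$$\mathbf d(mc_n)=\binom{m-1-\chi(\Omega)}{m-1}+(-1)^m\sum_{D(\xi)<0}\operatorname{ind}(-\nabla\Phi_m,\xi).$$
*The sum is over unordered critical configurations and has finitely many nonzero terms.*
2. *For $V$ in a dense $G_\delta$ set of positive $C^2$ functions, $D\neq0$ on $\mathcal C_m$ for all $m$. For these $V$ the solution set is compact for every $\lambda>0$.*
3. *If $\widetilde H_*(\Omega;\mathbb Z)\ne0$ and $D$ has one strict sign on $\mathcal C_m$, there is a solution with $\lambda=mc_n$.*

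The last theorem solves the problem posed in [EL2].

**Theorem E (sharp Harnack inequality).** *Let $0<a\le W\le b$ in $\Omega$, with $|W(x)-W(y)|\le b/|\log|x-y||$ for $|x-y|\le\frac12$. Let $E\subset\Omega$ be compact. Every $C^1$ weak solution of $-\Delta_nu=We^u$ in $\Omega$ satisfies*
$$\sup_Eu+(n-1)\inf_\Omega u\le C(n,a,b,E,\Omega).$$

### Method

We never linearize at a point where $\Delta_n$ degenerates. In the neck around a bubble the equation is uniformly elliptic, with indicial roots $0,\pm1,\pm\sqrt{2q},\dots$. A Möbius transformation removes the modes $\pm1$; a similar normalization appears in [KMPS]. The remaining error is small enough for (1.2) precisely because $\sqrt{2q}>q$ when $n\geq3$.

For Theorem B we replace the Lyapunov–Schmidt reduction by a homotopy that decouples the bubbles. The index of a single bubble is then read off from the ball.

## 2. Neck analysis

Write $\theta=x/|x|$. The symbol $O_1(g)$ denotes a function $\mathcal E$ with $|\mathcal E|+|x||\nabla\mathcal E|\le Cg$. We pass to subsequences freely and often omit the index $k$.

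### Known facts

We use the comparison principle, and the Harnack, $L^\infty$ and gradient Hölder estimates collected in [EM, Appendix]. Let $T=T_\Omega$ be the inverse of $-\Delta_n$ with zero boundary values. It is a compact continuous map $L^\infty\to C^1(\overline\Omega)$.

**(F1)** [DHM] We have $\|\nabla Tf\|_{L^{n,\infty}}\le C\|f\|_1^{1/(n-1)}$. When $\Omega$ is a ball, $C$ is independent of its radius. By the Sobolev–Poincaré inequality, the $L^n$ mean oscillation of $Tf$ on every ball in $\Omega$ obeys the same bound. If $S\subset\Omega$ is finite and $f_k$ is bounded in $L^1$ and in $L^\infty_{loc}(\overline\Omega\setminus S)$, it follows that $Tf_k$ is precompact in $C^1_{loc}(\overline\Omega\setminus S)$.

**(F2)** [AP] Suppose $-\Delta_nu=f=We^u$ in $B_r(x)$, with $0<a\le W\le b$. If $\int_{B_r(x)}f$ is below a dimensional constant, then $r^nf(x)\le C(n,b/a)$.

**(F3)** [E] The solutions of $-\Delta_nw=e^w$ in $\mathbb R^n$ with $e^w\in L^1$ are the functions $U((y-y_0)/l)-n\log l$. They have mass $c_n$.

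**(F4)** [EM, Theorem 1.1] Under the hypotheses of Theorem A, $\rho_k\to0$. Along a subsequence, $f_k=\rho_kVe^{u_k}\rightharpoonup c_n\sum_i\delta_{\xi_i}$ for some $\xi\in\Omega^{(m)}$, and $f_k\to0$ locally uniformly in $\overline\Omega\setminus\{\xi_i\}$.

If $u\in C^1$ and $-\Delta_nu=f\in L^\infty$, inner variations give
$$\operatorname{div}\big(|\nabla u|^{n-2}\nabla u\otimes\nabla u-\tfrac1n|\nabla u|^nI\big)=-f\nabla u.$$
The tensor is symmetric and trace free. So for every conformal Killing field $X$,
$$-\int_{B_r}fX\cdot\nabla u=P_r(u,X):=\int_{\partial B_r}\Big(|\nabla u|^{n-2}\partial_ru\,X\cdot\nabla u-\frac{|\nabla u|^n}nX\cdot\theta\Big). \tag{2.1}$$
If $f=We^u$ with $0<W\in C^1$, this becomes the Pohozaev identity
$$\int_{B_r}(\operatorname{div}X+X\cdot\nabla\log W)f=\int_{\partial B_r}fX\cdot\theta+P_r(u,X). \tag{2.2}$$

### Two lemmas

We say that $f_k$ *concentrates mass $M>0$ at scale $\varepsilon_k\to0$* in $B_{2d}$ if
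$$0\le f_k\le C(\varepsilon_k+|x|)^{-n},\qquad\int_{B_{2d}}f_k\to M,\qquad\lim_{R\to\infty}\limsup_k\int_{B_{2d}\setminus B_{R\varepsilon_k}}f_k=0.$$

**Lemma 1.** *For such $f_k$, let $-\Delta_nu_k=f_k$ and $\operatorname{osc}_{\partial B_{2d}}u_k\le C$. Put $\beta_M=(M/\sigma)^{1/(n-1)}$. Then $|\nabla u_k|\le C/(\varepsilon_k+|x|)$ in $B_d$. Moreover, for every $\delta>0$ there are $R,r_0>0$ such that, for large $k$,*
$$\big||x|\nabla u_k+\beta_M\theta\big|\le\delta\qquad\text{for }R\varepsilon_k\le|x|\le r_0. \tag{2.3}$$

*Proof.* By comparison, $u_k-T_{B_{2d}}f_k$ has bounded oscillation. Hence $u_k$ has bounded mean oscillation, by (F1). Interior estimates on the ball of radius $(\varepsilon_k+|x|)/2$ about $x$ give the gradient bound.

If (2.3) fails, it fails at radii $r_k$ with $\varepsilon_k\ll r_k\ll1$. Modulo constants, $u_k(r_k\cdot)$ converges in $C^1_{loc}(\mathbb R^n\setminus\{0\})$ to an $n$-harmonic function $v$ with flux $M$ and $|\nabla v|\le C/|x|$.

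Pass conformally to the cylinder $\mathbb R\times S^{n-1}$, with $t=\log|x|$. Put $v_0=-\beta_Mt$, $z=v-v_0$ and
$$Y=|\nabla v|^{n-2}\nabla v-|\nabla v_0|^{n-2}\nabla v_0.$$
The field $Y$ is divergence free and has zero flux through each cross-section. Since $\nabla v$ is bounded and $|\nabla v_0|=\beta_M>0$, we have $|Y|\le C|\nabla z|$ and $Y\cdot\nabla z\ge C^{-1}|\nabla z|^2$. Integrate by parts, subtract the mean of $z$ on each boundary sphere, and use Poincaré's inequality there:
$$\int_{|t|<\tau}|\nabla z|^2\le C\int_{|t|=\tau}|\nabla z|^2.$$
The right side is bounded, so $\nabla z\in L^2$. The right side then tends to zero along a sequence $\tau\to\infty$. Thus $\nabla z=0$, a contradiction. ∎

Let $\gamma=\sqrt{2q}$. Since $1<q<2$, we can fix exponents with
$$1<\alpha<q<\mu<\gamma<2,\qquad\frac{2\alpha\mu}{\alpha+\mu}>q. \tag{2.4}$$

**Lemma 2.** *There is $\delta_0>0$ with the following property. Let $r_2>e^{12}r_1$, and suppose that on $\{r_1<|x|<r_2\}$*
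$$-\Delta_nu=f,\qquad\big||x|\nabla u+\beta\theta\big|\le\delta_0,\qquad|x|^n|f|\le C_0(r_1/|x|)^\alpha.$$
*Then there are $A,\beta'\in\mathbb R$ and $a,b\in\mathbb R^n$ such that, for $e^5r_1\le|x|\le e^{-5}r_2$,*
$$u=A-\beta'\log|x|+\frac{r_1\,a\cdot x}{|x|^2}+\frac{b\cdot x}{r_2}+O_1\Big(\big(\tfrac{r_1}{|x|}\big)^\alpha+\big(\tfrac{|x|}{r_2}\big)^\mu\Big).$$
*The vectors $a,b$ and the implied constant are bounded in terms of $n,\alpha,\mu,C_0$.*

*Proof.* On the cylinder put $v=u+\beta t$, $t_1=\log r_1+3$ and $t_2=\log r_2-3$. Fix $p>n$, let $Q_t=(t-1,t+1)\times S^{n-1}$, and set $Y(t)=\|\nabla^2v\|_{L^p(Q_t)}$. Since $\nabla u\neq0$, we have $v\in W^{2,p}_{loc}$ and
$$\Delta v+(n-2)\nabla^2v\Big(\frac{\nabla u}{|\nabla u|},\frac{\nabla u}{|\nabla u|}\Big)=-|\nabla u|^{2-n}e^{nt}f.$$
The coefficients differ by $O(|\nabla_\theta v|)$ from those of
$$\mathcal L=(n-1)\partial_t^2+\Delta_{S^{n-1}}.$$
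For small $\delta_0$, interior estimates give $Y\le C$ on $[t_1,t_2]$. Since $\nabla_\theta v$ vanishes somewhere on each sphere, Morrey's inequality gives $\sup_{Q_t}|\nabla_\theta v|\le CY(t)$. Therefore
$$\|\mathcal Lv\|_{L^p(Q_t)}\le C_1\min\{\delta_0,Y(t)\}\,Y(t)+Ce^{-\alpha(t-t_1)}. \tag{2.5}$$
Here and below $C_1$ denotes constants independent of $C_0$.

*Linear estimate.* Fix $s\in(\mu/2,1)$. Let $(\alpha',\mu')$ be either $(s,s)$ or $(\alpha,\mu)$, and put $w(t)=e^{-\alpha'(t-t_1)}+e^{-\mu'(t_2-t)}$. We claim that if $\|\mathcal Lv\|_{L^p(Q_t)}\le Nw(t)$ on $[t_1,t_2]$, then
$$v=A+A't+e^{t_1-t}a\cdot\theta+e^{t-t_2}b\cdot\theta+\mathcal E, \tag{2.6}$$
where, for $t_1+2\le t\le t_2-2$,
$$|a|+|b|+w(t)^{-1}\|\mathcal E\|_{W^{2,p}(Q_t)}\le C_1(1+N).$$

On spherical harmonics of degree $j$, the indicial roots of $\mathcal L$ are $\pm\gamma_j$, with $\gamma_j^2=j(j+n-2)/(n-1)$. Thus $\gamma_0=0$, $\gamma_1=1$ and $\gamma_2=\gamma$. Extend $\mathcal Lv$ by zero outside $[t_1,t_2]$ and split it in proportion to the two terms of $w$.

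Consider the part with weight $e^{-\alpha'(t-t_1)}$. Solve the modes with $\gamma_j>\alpha'$ by convolution with $-e^{-\gamma_j|t|}/(2(n-1)\gamma_j)$. Solve the finitely many other modes by integrating from $+\infty$. Since $\alpha'$ is not an indicial root, the solution has $L^2(S^{n-1})$ norm at most $C_1Ne^{-\alpha'(t-t_1)}$. Treat the other part symmetrically. Interior estimates give a particular solution $z$ with $\|z\|_{W^{2,p}(Q_t)}\le C_1Nw(t)$.

Now $\mathcal L(v-z)=0$, and the nonradial part of $v-z$ has $L^2$ norm at most $C_1(1+N)$ at $t_1$ and $t_2$. Its modes $j=0,1$ give the explicit terms in (2.6). Its modes $j\ge2$ decay from both ends at rate at least $\gamma$. This proves the claim.

*Conclusion.* First take the exponents $(s,s)$ and let $N_*=\sup_{[t_1,t_2]}Y/w<\infty$. By (2.5), (2.6) and the bound $Y\le C$ near the ends, $N_*\le C+C_1\delta_0N_*$. So $N_*\le C$ if $\delta_0$ is small. Since $2s>\mu>\alpha$, the quadratic bound in (2.5) now allows us to apply the linear estimate with exponents $(\alpha,\mu)$. Morrey's inequality finishes the proof. ∎

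**Corollary 3.** *In Lemma 1 let $M=c_n$. Suppose that on $\{|x|\ge\varepsilon_k\}$ either $f_k=0$, or $C^{-1}\rho_ke^{u_k}\le f_k\le C\rho_ke^{u_k}$ for some constants $\rho_k>0$. Then*
$$f_k\le C\varepsilon^{-n}(1+|x|/\varepsilon)^{-n-\alpha}\quad\text{in }B_d. \tag{2.7}$$
*Put $\Lambda(s)=(\varepsilon/s)^\alpha+s^\mu$. For suitable $R,r_0$ and $R\varepsilon\le|x|\le r_0$,*
$$u_k=A_k-\beta_k\log|x|+\frac{\varepsilon\,a_k\cdot x}{|x|^2}+b_k\cdot x+O_1(\Lambda(|x|)), \tag{2.8}$$
*where $a_k,b_k$ are bounded and $\beta_k\to\beta$.*

*Proof.* Take $\delta\le\min\{\delta_0,q-\alpha\}$ in (2.3). Radial integration and the gradient bound give (2.7). Lemma 2 gives (2.8). Comparing (2.8) with (2.3) at $|x|=\sqrt\varepsilon$, for arbitrarily small $\delta$, gives $\beta_k\to\beta$. ∎

## 3. The nonlinear Green function

For one pole, the expansion up to the constant term is due to [KV].

**Proposition 4.**

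1. *The function $G_\xi$ exists and is unique. Locally uniformly in $\xi$,*
$$G_\xi(\xi_i+x)=-\beta\log|x|+h_i(\xi)+b_i(\xi)\cdot x+O_1(|x|^\mu), \tag{3.1}$$
*and $h_i,b_i$ are continuous.*
2. *Suppose $f_k$ concentrates mass $c_n$ about each of the points $x_{i,k}\to\xi_i$, and $f_k\to0$ locally uniformly in $\overline\Omega\setminus\{\xi_i\}$. Then $Tf_k\to G_\xi$ in $C^1_{loc}(\overline\Omega\setminus\{\xi_i\})$, and for small $d$,*
$$\int_{B_d(\xi_i)}f_k\nabla Tf_k\to\frac{2c_n}qb_i(\xi). \tag{3.2}$$
3. *The function $H=\sum_ih_i$ is $C^{1,1}_{loc}$, and $\nabla_{\xi_i}H=2b_i$. Hence*
$$\nabla_{\xi_i}\Phi_m=\frac2qb_i+\nabla\log V(\xi_i). \tag{3.3}$$

*Proof.* Let $f_k$ be as in part 2. By (F1) and Lemma 1, each subsequential limit $G$ of $Tf_k$ is $n$-harmonic off the poles, vanishes on $\partial\Omega$, and satisfies $G\sim-\beta\log|x-\xi_i|$ at $\xi_i$. Comparison with $(1\pm\delta)G$ shows that only one function has these properties. So the whole sequence converges to it, and we call it $G_\xi$.

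Let $\phi\ge0$ be smooth, radial, supported in $B_1$, with integral $c_n$. Put
$$f_{\xi,\varepsilon}=\sum_i\varepsilon^{-n}\phi((x-\xi_i)/\varepsilon),\qquad u_{\xi,\varepsilon}=Tf_{\xi,\varepsilon}.$$
The preceding argument applies along all sequences $\xi^k\to\xi$, $\varepsilon_k\to0$. Hence $G_\xi$ depends continuously on $\xi$ in $C^1_{loc}$. For the same reason, the convergence $u_{\xi,\varepsilon}\to G_\xi$ and the constants in (2.3) are locally uniform in $\xi$. Letting $\varepsilon\to0$ in (2.8) gives (3.1). The coefficients $h_i,b_i$ are locally uniform limits of spherical moments of $G_\xi+\beta\log|x-\xi_i|$, so they are continuous.

By (2.1), the left side of (3.2) tends to
$$-\int_{\partial B_r(\xi_i)}\Big(|\nabla G_\xi|^{n-2}\partial_rG_\xi\,\nabla G_\xi-\frac1n|\nabla G_\xi|^n\theta\Big),$$
which is independent of $r\le d$. By (3.1), as $r\to0$ the integrand equals
$$\frac1q\Big(\frac\beta r\Big)^n\theta-\Big(\frac\beta r\Big)^{n-1}\big(b_i+(n-2)(b_i\cdot\theta)\theta+o(1)\big).$$
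Since $1+(n-2)/n=2/q$, this proves (3.2).

For part 3, convex duality gives
$$E_\varepsilon(\xi):=\frac1q\int f_{\xi,\varepsilon}u_{\xi,\varepsilon}=\max_{v\in W_0^{1,n}}\int\Big(f_{\xi,\varepsilon}v-\frac{|\nabla v|^n}n\Big)=\min_{-\operatorname{div}Y=f_{\xi,\varepsilon}}\frac1q\int|Y|^q.$$
The maximizer is unique and continuous in $\xi$. Therefore
$$\nabla_{\xi_i}E_\varepsilon=\int_{B_d(\xi_i)}f_{\xi,\varepsilon}\nabla u_{\xi,\varepsilon}\to\frac{2c_n}qb_i$$
locally uniformly.

Let $u^*_\varepsilon$ be the radial potential of $\varepsilon^{-n}\phi(x/\varepsilon)$ that equals $-\beta\log|x|$ outside $B_\varepsilon$. Comparison in $B_r(\xi_i)$ gives
$$|u_{\xi,\varepsilon}-u^*_\varepsilon(\cdot-\xi_i)-h_i|\le Cr+o(1).$$
So $E_\varepsilon-C_\varepsilon\to c_nH/q$, with constants $C_\varepsilon$ independent of $\xi$. This proves $\nabla_{\xi_i}H=2b_i$.

Finally, take cutoffs $\chi_i$ with disjoint supports in $\Omega$, equal to $1$ near $\xi_i$. For small $\zeta$ consider the diffeomorphism $x\mapsto x+\sum_i\chi_i(x)\zeta_i$. Transport the maximizer $v$ by composition, and the minimizer $Y$ by the Piola transform. This gives lower and upper bounds for $E_\varepsilon(\xi+\zeta)$ that are smooth in $\zeta$ and exact at $\zeta=0$. Their second derivatives are at most
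$$C\int_{\bigcup_i\operatorname{supp}\nabla\chi_i}|\nabla u_{\xi,\varepsilon}|^n\le C.$$
Hence $|E_\varepsilon(\xi+\zeta)+E_\varepsilon(\xi-\zeta)-2E_\varepsilon(\xi)|\le C|\zeta|^2$, and $H\in C^{1,1}_{loc}$. ∎

Linear terms have zero spherical mean, so (3.1) gives
$$\int_{\partial B_s(\xi_i)}Ve^{G_\xi}=\sigma V(\xi_i)e^{h_i}s^{-q-1}+O(s^{\mu-q-1}).$$
Since $\mu>q$, the limit defining $D$ exists and is jointly continuous in $(\xi,V)\in\Omega^{(m)}\times C^2(\overline\Omega)$.

## 4. Proof of Theorem A

**Step 1: profile and location.** Start from (F4). Let $x_{i,k}$ maximize $u_k$ near $\xi_i$, and define $\varepsilon_{i,k}$ by $f_k(x_{i,k})=F\varepsilon_{i,k}^{-n}$. By Harnack's inequality and (F3),
$$\varepsilon_{i,k}^nf_k(x_{i,k}+\varepsilon_{i,k}y)\to e^{U(y)}\quad\text{locally uniformly}. \tag{4.1}$$
This bubble carries all the local mass $c_n$. Together with (F2), this shows that $f_k$ concentrates mass $c_n$ at scale $\varepsilon_{i,k}$ about $x_{i,k}$. So Corollary 3 and Proposition 4 apply, and $u_k\to G_\xi$. Also
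$$\int_{B_d(\xi_i)}f_k\nabla u_k=\int_{\partial B_d(\xi_i)}f_k\theta-\int_{B_d(\xi_i)}f_k\nabla\log V\to-c_n\nabla\log V(\xi_i). \tag{4.2}$$
By (3.2) and (3.3), $\nabla\Phi_m(\xi)=0$.

**Step 2: conformal normalization.** Fix $i$ and take $x_{i,k}$ as the origin. Comparing spherical means in (2.8) and (3.1) gives $A_k\to h_i$. Put $p=b_k/\beta_k$, which we may assume converges, and define the Möbius map
$$\psi(z)=\frac{\varepsilon a_k}{\beta_k}+\frac{z-|z|^2p}{1-2p\cdot z+|p|^2|z|^2}.$$
In the neck,
$$\beta_k\log|\psi(z)|=\beta_k\log|z|+\frac{\varepsilon\,a_k\cdot z}{|z|^2}+b_k\cdot z+O_1\big((|z|+\varepsilon/|z|)^2\big).$$
Since $\alpha,\mu<2$, the function $\tilde u=u_k\circ\psi$ satisfies, after adjusting $R$ and $r_0$,
$$\tilde u=A_k-\beta_k\log|z|+O_1(\Lambda(|z|)),\qquad R\varepsilon\le|z|\le r_0. \tag{4.3}$$

By conformal covariance, $-\Delta_n\tilde u=\tilde f=\rho_k\tilde Ve^{\tilde u}$, where $\tilde V=(V\circ\psi)\det D\psi$. The function $\log\tilde V$ is bounded in $C^2(B_{r_0})$, and $\tilde f$ satisfies (2.7). Set
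$$M(s)=\int_{B_s}\tilde f,\qquad\tau(s)=sM'(s),\qquad\kappa=\rho_k\tilde V(0)e^{A_k},\qquad q_k=\beta_k-n.$$
The linear term of $\tilde V$ has zero spherical mean. So in the neck
$$\tau(s)=\sigma\kappa s^{-q_k}\big(1+O(\Lambda(s))\big),\qquad\text{and}\qquad\kappa/\rho_k\to V(\xi_i)e^{h_i}. \tag{4.4}$$

**Step 3: the Pohozaev identities.** Define $r$ and $\eta$ by $r^\mu=(\varepsilon/r)^\alpha=\eta$. By (2.4) and (2.7),
$$\eta^2=o(\varepsilon^q),\qquad r^2\le\eta,\qquad\tau(r)=O(\eta),\qquad\int_{B_r}|z|^2\tilde f=O(r^2\eta).$$
On $\partial B_r$ we have $-r\nabla\tilde u=\beta_k\theta+\pi$, with $|\pi|\le C\eta$.

Apply (2.2) on $B_r$ with $X=v$ and with $X=2(v\cdot z)z-|z|^2v$, for unit vectors $v$. For both fields $\int_{\partial B_r}X\cdot\theta=0$, so the radial part $\beta_k\theta$ alone contributes nothing to $P_r$. The boundary terms are thus $O(\eta/r)$ and $O(r\eta)$ respectively. The second field has divergence $2n\,v\cdot z$. We obtain
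$$|\nabla\log\tilde V(0)|\le C(\eta/r+r)\le C\eta/r,\qquad\Big|\int_{B_r}z\tilde f\Big|\le Cr\eta.$$
Expanding $\nabla\log\tilde V$ about $0$ and multiplying these bounds gives
$$\int_{B_r}(z\cdot\nabla\log\tilde V)\tilde f=O(\eta^2). \tag{4.5}$$

Let $\bar\pi=\int_{S^{n-1}}\pi\cdot\theta$. The divergence theorem and Taylor expansion give
$$M(r)=\sigma\beta_k^{n-1}+(n-1)\beta_k^{n-2}\bar\pi+O(\eta^2),$$
$$P_r(\tilde u,z)=\frac\sigma q\beta_k^n+(n-1)\beta_k^{n-1}\bar\pi+O(\eta^2).$$
The linear terms match, so
$$P_r(\tilde u,z)=\frac\sigma q\Big(\frac{M(r)}\sigma\Big)^q+O(\eta^2)=nM(r)\Big(\frac{M(r)}{c_n}\Big)^{q-1}+O(\eta^2).$$
By (4.5), identity (2.2) with $X=z$ now reads
$$nM(r)\big[1-(M(r)/c_n)^{q-1}\big]=\tau(r)+O(\eta^2).$$
Since $M(r)\to c_n$ and $n(q-1)=q$, it follows that
$$M(r)=c_n-\tau(r)/q+O(\eta^2),\qquad q_k=q+O(\eta). \tag{4.6}$$

In particular $\varepsilon^{q_k-q}\to1$. Compare (2.8) with (4.1) at $|x|=R\varepsilon$, and let $k\to\infty$ and then $R\to\infty$. This gives $\kappa\varepsilon^{-q}\to F$. Thus
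$$F\varepsilon_{i,k}^q/\rho_k\to V(\xi_i)e^{h_i},\qquad\eta^2=o(\rho_k). \tag{4.7}$$

**Step 4: summation.** Fix a small $s>0$. By (4.4) and (4.6),
$$M(s)=M(r)+\int_r^s\tau(t)\frac{dt}t=c_n-\frac{\sigma\kappa}{q_k}s^{-q_k}+O(\eta^2+\kappa s^{\mu-q_k}).$$
Let $\hat B_i$ be the limit of $\psi(B_s)$ at the $i$-th point. Adding the exterior mass, we get
$$\frac{\lambda_k-mc_n}{\rho_k}=\int_{\Omega\setminus\bigcup_i\hat B_i}Ve^{G_\xi}-\frac\sigma qs^{-q}\sum_iV(\xi_i)e^{h_i}+O(s^{\mu-q})+o(1).$$
In coordinates centered at $\xi_i$, the boundary of $\hat B_i$ is $|x|=s(1+s\,p\cdot\theta+O(s^2))$, and $Ve^{G_\xi}=V(\xi_i)e^{h_i}|x|^{-\beta}(1+O(|x|))$. As $p\cdot\theta$ has zero mean, replacing $\hat B_i$ by $B_s(\xi_i)$ changes the integral by $O(s^{2-q})$. Letting $k\to\infty$ and then $s\to0$ proves (1.2). ∎

## 5. The index formula in Theorem B

By commutativity of the fixed point index, we may work with the map $K_0(f)=\rho Ve^{Tf}$ on $L^\infty(\Omega)$.

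### An isolating set

If $s_i=\operatorname{ess\,sup}_{\omega_i}f>0$, let $\varepsilon_i(f)=(F/s_i)^{1/n}$, and let $\xi_i(f)$ be the barycenter of $(f-s_i/2)_+1_{\omega_i}$. Both are continuous in $f$. Write $y_i=(x-\xi_i(f))/\varepsilon_i(f)$ and
$$e_i(f)=\operatorname*{ess\,sup}_{x\in\omega_i}\,(1+|y_i|)^{n+1}\big|\varepsilon_i^nf(x)-e^{U(y_i)}\big|.$$
For a small fixed $\delta>0$, let $\mathcal U$ be the bounded open set defined by
$$\xi(f)\in\mathcal O,\qquad\rho<\varepsilon_i(f)<\rho^{1/2},\qquad e_i(f)<\delta,\qquad\|f\|_{L^\infty(\Omega\setminus\bigcup_i\omega_i)}<\rho^{1/2}.$$
Note that $1/2<1/q<1$. By (4.1), (2.7) and (4.7), the densities of all solutions in $\mathcal S_\rho(\mathcal O)$ lie in $\mathcal U$ for small $\rho$.

Fix a nonzero radial $\zeta\in C_c^\infty(B_1)$ with $\zeta\ge0$. For multipliers $a=(a_1,\dots,a_m)\in\mathbb R^{nm}$, put
$$Z_a[f]=\sum_i\varepsilon_i^{-n}\zeta(y_i)\,a_i\cdot y_i.$$
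Since $U$ is radially decreasing, there is $k_0>0$ such that
$$\int\zeta(y)(v\cdot y)\nabla U\,dy=-k_0v\qquad(v\in\mathbb R^n). \tag{5.1}$$

Choose $d$ so that $B_{2d}(\xi_i)\subset\omega_i$ for all $\xi\in\overline{\mathcal O}$. With $B^i=B_d(\xi_i)$, define the decoupling homotopy
$$K^\xi_t(f)=(1-t)\rho Ve^{T_\Omega f}+t\rho\sum_i1_{B^i}e^{T_{B^i}f},\qquad0\le t\le1.$$

**Lemma 5.** *Let $\delta$ be small. Consider a sequence with $\rho\to0$, $t\in[0,1]$, $f\in\overline{\mathcal U}$, $|a_i|\le\delta$ and*
$$f=K_t^{\xi(f)}(f)+Z_a[f].$$
*Then $a\to0$, $e_i(f)\to0$, $\log\varepsilon_i/\log\rho\to1/q$, and $f=O(\rho)$ outside $\bigcup_i\omega_i$. If $t=0$, then also*
$$\frac{a_i}{\varepsilon_i}=-\frac{c_n}{k_0}\nabla_{\xi_i}\Phi_m(\xi(f))+o(1). \tag{5.2}$$

*Proof.* We have $f\ge0$: use $e_i\le\delta$ where $|y_i|\le1$, and the equation elsewhere. The bound on $e_i$ shows that $f$ concentrates a mass $M_i=c_n+O(\delta)$ at scale $\varepsilon_i$ about $\xi_i(f)$. So Lemma 1 applies to $u=T_\Omega f$ and to $v_i=T_{B^i}f$. By comparison and (F1), $0\le u-v_i\le C$ on $B^i$.

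Rescale by $\varepsilon_i$ and subtract $u(\xi_i)$. Then $u$ and $v_i$ converge in $C^1_{loc}(\mathbb R^n)$ to functions $u_\infty,v_\infty$ with bounded difference and the same $n$-Laplacian. By (2.3),
$$|\nabla u_\infty|^{n-2}\nabla u_\infty-|\nabla v_\infty|^{n-2}\nabla v_\infty=o(|y|^{1-n})\qquad(|y|\to\infty).$$
Testing the difference of the equations with $u_\infty-v_\infty$ on large balls shows that $u_\infty-v_\infty$ is constant.

We can therefore write $K_t^{\xi(f)}(f)=\rho We^u$, where $0\le W\le C$ in $\Omega$, $W\ge C^{-1}$ on $B^i$, and $W(\xi_i+\varepsilon_iy)/W(\xi_i)\to1$ locally uniformly. Put
$$w_k(y)=u(\xi_i+\varepsilon_iy)+\log\big(\rho\varepsilon_i^nW(\xi_i)\big).$$
Since $Z_a[f]$ vanishes at $\xi_i$, we have $e^{w_k(0)}=F+O(\delta)$. Hence $w_k\to w$ in $C^1_{loc}$ and $a_i\to\bar a$, where
$$-\Delta_nw=g:=e^w+\zeta\,\bar a\cdot y,\qquad|g-e^U|\le\delta(1+|y|)^{-n-1},\qquad|\nabla w|\le\frac C{1+|y|}.$$

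Apply (2.1) with constant fields on $B_R$ and let $R\to\infty$. The boundary terms vanish in the limit, and so does $\int_{B_R}e^w\nabla w$. Thus $\int\zeta(\bar a\cdot y)\nabla w=0$. On $B_1$ we have $|w-U|\le C\delta$. Integration by parts and (5.1) then give $k_0|\bar a|\le C\delta|\bar a|$. So $\bar a=0$ when $\delta$ is small.

By (F3), $w$ is a bubble. The definitions of $\varepsilon_i$ and $\xi_i$ give $\max g=F$ and $\int y(g-F/2)_+=0$. Hence $w=U$ and $M_i=c_n$.

Now (2.7) holds on $B_{d/2}(\xi_i)$. Evaluating it on the boundary of that ball gives $\rho\le C\varepsilon_i^\alpha$. Outside these balls $u$ is bounded, so $f\le C\rho$. Thus (2.7) holds on all of $\omega_i$. Since $\alpha>1$, local convergence gives $e_i\to0$.

Integrating the estimates of Lemma 1 gives $u(\xi_i)=(\beta+o(1))\log(1/\varepsilon_i)$. As $w_k(0)$ is bounded, $\log\rho=(q+o(1))\log\varepsilon_i$.

For $t=0$, use (3.2) and compute as in (4.2), keeping the extra term:
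$$\frac{2c_n}qb_i+o(1)=-c_n\nabla\log V(\xi_i)+\varepsilon_i^{-1}\int\zeta(a_i\cdot y)\nabla w_k.$$
The last integral is $-k_0a_i+o(|a_i|)$. With (3.3), this proves (5.2). ∎

Taking $t=0$ and $a=0$ shows that, for small $\rho$, the fixed points of $K_0$ in $\overline{\mathcal U}$ lie in $\mathcal U$ and correspond exactly to $\mathcal S_\rho(\mathcal O)$.

### Computing the degree

Let $\mathcal W=\mathcal U\times\{a:|a_i|<\delta\text{ for all }i\}$ and
$$\mathcal F(f,a)=f-K_0(f)-Z_a[f].$$
Fix a small $\rho$. By Lemma 5, a zero of $\mathcal F$ on $\partial\mathcal W$ must have $\xi(f)\in\partial\mathcal O$. All maps below are compact perturbations of the identity, and degrees are taken on $\mathcal W$ at $0$.

**Step 1: the finite-dimensional part.** Turning on the term $Z_a[f]$ does not change the zeros of $(f-K_0(f),a)$. So the desired index is $\deg(\mathcal F,a)$.

At a zero of $\mathcal F$ with $\xi(f)\in\partial\mathcal O$, formula (5.2) gives $a_i\cdot\nabla_{\xi_i}\Phi_m<0$ for some $i$. The linear homotopy in the second component is therefore admissible, and
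$$\operatorname{index}\mathcal S_\rho(\mathcal O)=\deg\big(\mathcal F,-\nabla\Phi_m(\xi(f))\big).$$
Replace $-\nabla\Phi_m$ by a uniformly close smooth field $X$ with nondegenerate zeros $\xi^j$. Excision and linearization of $X$ give
$$\operatorname{index}\mathcal S_\rho(\mathcal O)=\sum_j\operatorname{sign}\det DX(\xi^j)\cdot\deg\big(\mathcal F,\xi(f)-\xi^j\big). \tag{5.3}$$

**Step 2: decoupling.** In the last degree, replace $K_0$ by $K_t^{\xi^j}$. All zeros have $\xi(f)=\xi^j$, so Lemma 5 makes this homotopy admissible. By excision, we may replace $\mathcal O$ by a product of small balls centered at the $\xi^j_i$.

At $t=1$, the function $K_1^{\xi^j}(f)+Z_a[f]$ is supported in $\bigcup_iB^i$. By the reduction property of the degree, we may restrict $f$ to $\prod_iL^\infty(B^i)$. There both the map and the open set are products. Indeed, the inequality defining $e_i<\delta$ is automatic on $\omega_i\setminus B^i$, because $\beta>n+1$ and $\varepsilon_i$ is small. Hence
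$$\deg(\mathcal F,\xi(f)-\xi^j)=\iota^m,$$
where $\iota$ is the same degree for the model $m=1$, $\Omega=\omega_1=B_d$, $V=1$, $\xi^j=0$.

**Step 3: the ball.** In the model, Möbius invariance gives
$$\Phi_1(\xi)=n\log\frac{d^2-|\xi|^2}d.$$
So $-\nabla\Phi_1$ has a single zero, at $0$, of index $1$. By (5.3), $\iota$ is the index of the solutions concentrating at $0$.

For any solution in the ball, (2.2) with $X=x$ and Hölder's inequality give
$$n(\lambda-\rho|B_d|)=\frac dq\int_{\partial B_d}|\nabla u|^n\ge n\lambda(\lambda/c_n)^{q-1}.$$
Thus $\rho|B_d|\le\lambda<c_n$, and there are no solutions for large $\rho$. By (F4), solutions are uniformly bounded when $\rho$ stays away from $0$. The total index is therefore $0$ for every $\rho>0$.

For small $\rho$, $K_0$ maps the closed unit ball of $L^\infty$ into its interior. The fixed points there have total index $1$. All other solutions have $\max u\ge\log(1/\rho)$, so by Theorem A they concentrate at $0$. Hence $\iota=-1$, and (5.3) proves the index formula. ∎

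## 6. Prescribed mass: Theorem D and the end of Theorem B

On $C(\overline\Omega)\times(0,\infty)$ consider
$$\Gamma_\lambda(u,\rho)=\Big(u-T(\rho Ve^u),\ \rho\int Ve^u-\lambda\Big).$$
Whenever its zero set is compact, its degree is $\mathbf d(\lambda)$. To see this, divide the second component by $\int Ve^u$, and then deform $\rho$ in the first component to $\lambda/\int Ve^u$. Neither operation changes the zeros.

### The local contribution

Suppose $D$ has one strict sign on $\mathcal O\cap\mathcal C_m$. By (1.2) there is $\rho_2>0$ such that, for $\rho\le\rho_2$ and $u\in\mathcal S_\rho(\mathcal O)$,
$$C^{-1}\rho\le(\operatorname{sign}D)\Big(\rho\int Ve^u-mc_n\Big)\le C\rho.$$
Let $\lambda-mc_n$ be small and of the sign of $D$. Take $\rho_1\ll|\lambda-mc_n|$. On these solutions the second component of $\Gamma_\lambda$ has the sign of $-D$ for $\rho\le\rho_1$, and the sign of $D$ for $\rho=\rho_2$.

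On an isolating neighborhood of these solutions in $\{\rho_1<\rho<\rho_2\}$, we can thus deform the second component linearly to $(\operatorname{sign}D)(\rho-\rho_*)$, with $\rho_1<\rho_*<\rho_2$. The local degree of $\Gamma_\lambda$ is therefore
$$(\operatorname{sign}D)\,(-1)^m\deg(-\nabla\Phi_m,\mathcal O,0). \tag{6.1}$$
This proves the last assertion of Theorem B.

### Proof of Theorem D(1)

Compactness follows at once from (1.2).

Let $\mathcal B\subset\mathcal C_m$ be the set of configurations at which blow-up actually occurs. For a sequence in $\mathcal B$, any weak limit of the measures $c_n\sum_i\delta_{\xi_i}$ is the limit of a diagonal blow-up sequence. By (F4), it again consists of $m$ distinct interior atoms. So $\mathcal B$ is compact, and it is finite when the critical points are isolated. By Theorem B it contains every critical point of nonzero index.

Choose isolating neighborhoods $\mathcal O_j$ of the points of $\mathcal B$, up to permutation. For small $\rho_2$, every solution with $\rho\le\rho_2$ and $|\lambda-mc_n|\le c_n/2$ lies in exactly one $\mathcal S_\rho(\mathcal O_j)$.

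For $\lambda$ near $mc_n$, the map $\Gamma_\lambda$ has no zeros with $\rho=\rho_2$. Its zeros with $\rho>\rho_2$ are uniformly bounded, by (F4). Their total degree is thus constant, and equals $\mathbf d(mc_n)$. For $\lambda<mc_n$, the remaining zeros belong to the configurations with $D<0$. By (6.1),
$$\mathbf d(\lambda)=\mathbf d(mc_n)-(-1)^m\sum_{D(\xi)<0}\operatorname{ind}(-\nabla\Phi_m,\xi).$$
Now insert the value of $\mathbf d(\lambda)$ from [ATW, Theorem 1.1]. By commutativity, their degree in $W_0^{1,n}$ equals the degree in $C(\overline\Omega)$. ∎

### Proof of Theorem D(2)

Fix $m$ and a compact set $Q\subset\Omega^{(m)}$. The weights $V$ for which $\nabla\Phi_m$ and $D$ have no common zero in $Q$ form an open set. By Baire's theorem it suffices to prove that this set is dense.

Let $\mathcal P$ be the space of polynomials of degree at most $2m-1$. For each $\xi$, the linear map $P\mapsto(\nabla P(\xi_i))_i$ is onto $\mathbb R^{nm}$. Since $\nabla\Phi_m$ is locally Lipschitz, the equations
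$$\nabla_{\xi_i}\Phi_m(\xi)+\nabla P(\xi_i)=0\qquad(1\le i\le m)$$
define a locally Lipschitz manifold of dimension $\dim\mathcal P$ in $\Omega^{(m)}\times\mathcal P$. Apply the area formula to its projection onto $\mathcal P$. For almost every $P$, the weight $Ve^P$ has only finitely many critical configurations in $Q$. Choose such a $P$ near $0$.

Now add $t\chi$ to the weight, where $\chi\ge0$ is smooth, nonzero, and supported away from all points occurring in configurations of $Q$. This leaves $\Phi_m$ unchanged near $Q$ and adds $t\int\chi e^{G_\xi}$ to $D(\xi)$. So all but finitely many small $t$ give a weight in the required set. ∎

### Proof of Theorem D(3)

By [EM, Theorems 1.3 and 3.8], and by minimization for $\lambda<c_n$, solutions exist for every nonresonant $\lambda$. Let $\lambda\uparrow mc_n$ if $D>0$, and $\lambda\downarrow mc_n$ if $D<0$. Formula (1.2) excludes blow-up, so a subsequence converges to a solution with $\lambda=mc_n$. ∎

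## 7. Proof of Theorem C

We use the barycenter method of Bahri–Coron and Djadli–Malchiodi, in the form given in [EM]. On $W_0^{1,n}(\Omega)$ put
$$Z(u)=\rho\int Ve^u,\qquad I(u)=\frac1n\int|\nabla u|^n-Z(u),\qquad\ell=\log\frac1\rho.$$
The mean field functional is
$$J_\lambda(u)=\frac1n\int|\nabla u|^n-\lambda\log\int Ve^u=I(u)+Z(u)-\lambda\log Z(u)-\lambda\ell. \tag{7.1}$$

The functional $I$ satisfies the Palais–Smale condition. Indeed,
$$I(u)-\frac1{2n}I'(u)u\ge\frac1{2n}\|\nabla u\|_n^n-C,$$
so Palais–Smale sequences are bounded. The nonlinearity is compact by the Moser–Trudinger inequality, and $-\Delta_n$ has a continuous inverse.

**Topological input.** Let $\Omega'=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge2d\}$, with $d$ small. Let $\mathfrak B_j(\Omega')$ be the space of probability measures on $\Omega'$ supported on at most $j$ points. For $m\ge2$ write $\mathfrak B=\mathfrak B_{m-1}(\Omega')$. We use three known facts.

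- In the space of probability measures, a neighborhood $\mathcal N$ of $\mathfrak B_{m-1}(\overline\Omega)$ admits a retraction $\Pi:\mathcal N\to\mathfrak B$ [EM, §3].
- If $(m-1)c_n<\lambda<mc_n$ and $J_\lambda(u)$ is sufficiently negative, then $Ve^u/\int Ve^u\in\mathcal N$ [EM, Lemma 3.6].
- Our hypothesis implies $\widetilde H_*(\mathfrak B)\ne0$. For $m=2$ this is immediate. For $m\ge3$, $\mathfrak B$ is noncontractible [EM, Theorem 3.8] and is simply connected, of CW type [KK].

**Test functions.** Put $\varepsilon=\rho^{1/q}$. For $\xi\in\Omega'$ and $\nu\in\mathfrak B_j(\Omega')$, $j\le m$, define
$$\varphi_\xi=\beta\min\Big\{\log\frac1\varepsilon,\ \log^+\frac d{|x-\xi|}\Big\},\qquad\varphi_\nu=\log\int e^{\varphi_\xi}\,d\nu(\xi).$$
The map $\nu\mapsto\varphi_\nu\in W_0^{1,n}$ is continuous. We have $\frac1n\int|\nabla\varphi_\xi|^n=c_n\ell$ and $|\nabla\varphi_\nu|\le\max_{\xi\in\operatorname{supp}\nu}|\nabla\varphi_\xi|$. Some atom of $\nu$ has weight at least $1/j$. Hence, for $0\le t\le2$,
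$$I(t\varphi_\nu)\le jc_nt^n\ell-C^{-1}e^{n(t-1)\ell}\le(jc_n+o(1))\ell, \tag{7.2}$$
and $I(2\varphi_\nu)<0$. Direct integration gives $\rho Ve^{\varphi_\nu}\rightharpoonup C_2V\nu$ uniformly in $\nu$, for a constant $C_2>0$. In particular $C_3^{-1}<Z(\varphi_\nu)<C_3$ for some $C_3$.

**The minimax level.** Let $m\ge2$ and fix $\xi_*\in\Omega'$. Put $S=[0,1]\times[0,2]$ and $X=\mathfrak B\times S$. Let $I_*=\inf_g\max_XI\circ g$, over continuous maps $g:X\to W_0^{1,n}$ such that
$$g(\nu,s,t)=t\varphi_{(1-s)\nu+s\delta_{\xi_*}}\quad\text{on }\mathfrak B\times\partial S.$$
By (7.2), $I_*\le(mc_n+o(1))\ell$, while the boundary values are at most $((m-1)c_n+o(1))\ell$.

We claim that $I_*=(mc_n+o(1))\ell$. Otherwise there are $(m-1)c_n<\lambda'<\lambda<mc_n$ and, for arbitrarily small $\rho$, an admissible $g$ with $I\circ g\le\lambda'\ell$. Cover $X$ by the open sets
$$A=\{Z\circ g<C_3\},\qquad A'=\{Z\circ g>C_3^{-1}\}.$$
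On $A\cap A'$, (7.1) gives $J_\lambda\circ g\le(\lambda'-\lambda)\ell+C$. So the map
$$\Psi=\Pi\Big(Ve^g\Big/\int Ve^g\Big):A\cap A'\to\mathfrak B$$
is defined for small $\rho$.

Consider the maps $j_s:\mathfrak B\to A\cap A'$, $j_s(\nu)=(\nu,s,1)$, for $s=0,1$. Since $Z(t\varphi_\nu)$ increases with $t$, they are homotopic in $A$ along the lower half of $\partial S$, and in $A'$ along the upper half. The set $A$ contains the deformation retract $\{t=0\}$ of $X$, so $H_*(A)\to H_*(X)$ is onto. By the Mayer–Vietoris sequence,
$$H_*(A\cap A')\to H_*(A)\oplus H_*(A')$$
is injective. Thus $j_0$ and $j_1$ induce the same map into $H_*(A\cap A')$.

Now $\Psi j_1$ is constant. On the other hand, $\Psi j_0$ is homotopic to the identity: inside $\mathcal N$, deform the normalized density of $\varphi_\nu$ linearly to $V\nu/\int V\,d\nu$, and then linearly to $\nu$. This contradicts $\widetilde H_*(\mathfrak B)\ne0$ and proves the claim.

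For $m=1$, use paths from $0$ to $2\varphi_{\xi_*}$ instead. Each crosses $\{Z=1\}$. There $I\ge c_n\ell-C$, by (7.1) and the Moser–Trudinger lower bound for $J_{c_n}$.

In both cases the minimax principle gives a solution $u_\rho$ with $I(u_\rho)=(mc_n+o(1))\ell$.

**Counting the bubbles.** Let $f=\rho Ve^{u_\rho}$ and $\lambda=\int f$. Jensen's inequality gives
$$I(u_\rho)=\frac1n\int fu_\rho-\lambda\ge\frac\lambda n(\ell+\log\lambda-C).$$
So $\lambda$ is bounded and $\max u_\rho\to\infty$. Along any sequence $\rho\to0$, Theorem A gives a subsequence with some number $m'$ of bubbles. By (4.1) and (4.7), $u_\rho\le n\ell+O(1)$ everywhere, and $u_\rho=n\ell+O_R(1)$ on each ball $B_{R\varepsilon_i}(x_i)$. Hence $I(u_\rho)=(m'c_n+o(1))\ell$, and $m'=m$. ∎

## 8. Proof of Theorem E

**A capacity bound.** Suppose $-\Delta_nu=f\ge0$ near $\overline B_t$. Put $\underline u(s)=\min_{\overline B_s}u=\min_{\partial B_s}u$ and $M(s)=\int_{B_s}f$. We claim that for $0<s<t$ and $0<M\le\min\{M(s),2c_n\}$,
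$$\underline u(s)-\underline u(t)\ge(M/\sigma)^{1/(n-1)}\log(t/s)-C(n). \tag{8.1}$$

We may assume $t\ge8s$. Let $v=T_{B_t}\big(\frac M{M(s)}f1_{B_s}\big)$. By comparison, $u-\underline u(t)\ge v$. By (F1) and interior estimates, $\operatorname{osc}_{\partial B_{2s}}v\le C$. On $B_t\setminus B_{2s}$, comparison gives
$$0\le v\le\Big(\max_{\partial B_{2s}}v\Big)\frac{\log(t/|x|)}{\log(t/2s)}.$$
Since $v$ has flux $M$ through $\partial B_t$, it follows that $\max_{\partial B_{2s}}v\ge(M/\sigma)^{1/(n-1)}\log(t/2s)$. The minimum principle in $B_{2s}$ now gives (8.1).

**Selecting a bubble.** Suppose the theorem fails. Then there are $W_k$, $u_k$ and $p_k\in E$ with $u_k(p_k)+(n-1)\inf u_k\to\infty$. In particular $u_k(p_k)\to\infty$.

Fix $d$ with $0<2d<\operatorname{dist}(E,\partial\Omega)$. Take as origin a maximum point of $(d-|x-p_k|)^ne^{u_k}$ in $\overline B_d(p_k)$. Put $\varepsilon=e^{-u_k(0)/n}$ and $L=\log(1/\varepsilon)$. Then $u_k(0)\ge u_k(p_k)$, and $u_k\le u_k(0)+n\log2$ on $B_{R_k\varepsilon}$ for some $R_k\to\infty$.

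So $u_k(\varepsilon y)-u_k(0)$ converges to an entire solution of $-\Delta_nw=W_0e^w$, with $W_0$ a positive constant. By (F3) its mass is $c_n$ or infinite. Therefore
$$\lim_{R\to\infty}\liminf_kM(R\varepsilon)\ge c_n. \tag{8.2}$$
Since $u_k(0)=nL$, the assumed failure implies
$$u_k(0)-\underline u_k(d)-\beta L\to-\infty. \tag{8.3}$$

**Controlling the mass.** Suppose $M(\sqrt\varepsilon)\ge c_n+\delta$ along a subsequence, for some $\delta>0$. Apply (8.1) on $(R\varepsilon,\sqrt\varepsilon)$ and on $(\sqrt\varepsilon,d)$, with $R$ large. By (8.2), this gives $u_k(0)-\underline u_k(d)\ge(\beta+\delta')L-C$ for some $\delta'>0$, contradicting (8.3).

Hence $M(\sqrt\varepsilon)\to c_n$. By (8.2) the mass in $B_{\sqrt\varepsilon}\setminus B_{R\varepsilon}$ is small for large $R$. So (F2) gives $f_k\le C(\varepsilon+|x|)^{-n}$ on $B_{\sqrt\varepsilon/2}$.

**Controlling the oscillation.** The number of radii $4^j\varepsilon^{3/4}\le\sqrt\varepsilon/8$, $j\ge0$, is comparable to $L$. By (8.3), the total decrease of $\underline u_k$ is at most $\beta L$. So one of these radii, $s$, satisfies $\underline u_k(s)-\underline u_k(4s)\le C$. Harnack's inequality for $u_k-\underline u_k(4s)\ge0$ on $B_{4s}\setminus B_{s/2}$ gives $\operatorname{osc}_{\partial B_s}u_k\le C$.

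**The slope in the neck.** We can now apply Lemma 1 and Corollary 3 to $u_k(s\,\cdot)$, at scale $\varepsilon/s\le\varepsilon^{1/4}$. For $R\varepsilon\le|x|\le r_0s$ they give
$$u_k=A_k-\beta_k\log|x|+O_1(\varepsilon/|x|+|x|/s),\qquad\beta_k\to\beta. \tag{8.4}$$
At $r=\sqrt{\varepsilon s}$, it follows that
$$M(r)=\sigma\beta_k^{n-1}+O(\varepsilon^{1/8}),\qquad P_r(u_k,x)=\frac\sigma q\beta_k^n+O(\varepsilon^{1/8}).$$
On $B_r$ we have $|W_k-W_k(0)|\le C/L$ and $|x||\nabla u_k|\le C$. So (2.1) and (2.7) give
$$P_r(u_k,x)=-W_k(0)\int_{B_r}x\cdot\nabla e^{u_k}+O(1/L)=nM(r)+O(1/L).$$
Therefore $\beta_k=\beta+O(1/L)$ and $M(r)=c_n+O(1/L)$. Now (8.4) and (8.1) yield
$$u_k(0)-\underline u_k(r)\ge\beta\log(r/\varepsilon)-C,\qquad\underline u_k(r)-\underline u_k(d)\ge\beta\log(d/r)-C.$$
Their sum contradicts (8.3). ∎

## References

[ABL] M. Ahmedou, M. Ben Ayed, M. Lucia, *On a resonant mean field type equation: a "critical point at infinity" approach*, Discrete Contin. Dyn. Syst. 37 (2017).

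[AHWZ] M. Ahmedou, Z. Hu, H. Wang, L. Zhang, *Weighted barycenter sets and singular N-mean field equations with arbitrary exponents*, arXiv:2611.38869.

[AP] J. A. Aguilar Crespo, I. Peral Alonso, *Blow-up behavior for solutions of $-\Delta_Nu=V(x)e^u$ in bounded domains in $\mathbb R^N$*, Nonlinear Anal. 29 (1997).

[ATW] M. Ahmedou, Z. Tang, H. Wang, *Topological degree for singular N-mean field equations*, arXiv:2610.20281.

[BLS] H. Brezis, Y. Y. Li, I. Shafrir, *A sup + inf inequality for some nonlinear elliptic equations involving exponential nonlinearities*, J. Funct. Anal. 115 (1993).

[BP] S. Baraket, F. Pacard, *Construction of singular limits for a semilinear elliptic equation in dimension 2*, Calc. Var. PDE 6 (1998).

[CCL] S.-Y. A. Chang, C.-C. Chen, C.-S. Lin, *Extremal functions for a mean field equation in two dimension*, in Lectures on Partial Differential Equations, International Press, 2003.

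[CL1] C.-C. Chen, C.-S. Lin, *Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces*, Comm. Pure Appl. Math. 55 (2002).

[CL2] C.-C. Chen, C.-S. Lin, *Topological degree for a mean field equation on Riemann surfaces*, Comm. Pure Appl. Math. 56 (2003).

[CLW] L. Chen, G. Lu, B. Wang, *Quantization property of n-Laplacian mean field equation and sharp Moser–Onofri inequality*, arXiv:2406.00743.

[DHM] G. Dolzmann, N. Hungerbühler, S. Müller, *Uniqueness and maximal regularity for nonlinear elliptic systems of n-Laplace type with measure valued right hand side*, J. Reine Angew. Math. 520 (2000).

[DKM] M. del Pino, M. Kowalczyk, M. Musso, *Singular limits in Liouville-type equations*, Calc. Var. PDE 24 (2005).

[E] P. Esposito, *A classification result for the quasi-linear Liouville equation*, Ann. Inst. H. Poincaré C 35 (2018).

[EGP] P. Esposito, M. Grossi, A. Pistoia, *On the existence of blowing-up solutions for a mean field equation*, Ann. Inst. H. Poincaré C 22 (2005).

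[EL1] P. Esposito, M. Lucia, *Harnack inequalities and quantization properties for the n-Liouville equation*, Calc. Var. PDE 63 (2024).

[EL2] P. Esposito, M. Lucia, *Blow-up profile decomposition and optimal Harnack inequalities for the n-Liouville equation*, arXiv:2611.18941.

[EM] P. Esposito, F. Morlando, *On a quasilinear mean field equation with an exponential nonlinearity*, J. Math. Pures Appl. 104 (2015). Numbering follows the arXiv version.

[KK] S. Kallel, R. Karoui, *Symmetric joins and weighted barycenters*, Adv. Nonlinear Stud. 11 (2011).

[KMPS] N. Korevaar, R. Mazzeo, F. Pacard, R. Schoen, *Refined asymptotics for constant scalar curvature metrics with isolated singularities*, Invent. Math. 135 (1999).

[KV] S. Kichenassamy, L. Véron, *Singular solutions of the p-Laplace equation*, Math. Ann. 275 (1986).

[MW] L. Ma, J. Wei, *Convergence for a Liouville equation*, Comment. Math. Helv. 76 (2001).

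[NS] K. Nagasaki, T. Suzuki, *Asymptotic analysis for two-dimensional elliptic eigenvalue problems with exponentially dominated nonlinearities*, Asymptotic Anal. 3 (1990).
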